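# Optimal Regret for Online Linear and Convex Optimization with Queried Hints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhaskara, Gollapudi, Im, Kollias and Munagala showed that one comparison before each round gives regret $O(d^2\ln d)$ for online linear optimization with actions and losses in $[-1,1]^d$. We show that the optimal regret is $\Theta(d^{3/2})$. More generally, with $2\le k\le e^{d/16}$ probes per round, $B$ incorrect answers and horizon $T$, the minimax regret is
$$\Theta\Big(d\sqrt{\min\{T,\ d/\ln k+B\}}\Big).$$
The two-probe result extends to all Lipschitz convex losses, with no smoothness assumption and no factor of $\ln T$.

## 1. Introduction

### Model

Let $K\subset\mathbb R^d$ be a compact convex set contained in a Euclidean ball of radius $R$. Each round $t=1,\dots,T$ runs as follows.

1. The adversary chooses a convex loss $f_t:K\to\mathbb R$ that is $G$-Lipschitz in the Euclidean norm $|\cdot|$. The choice may depend on earlier rounds.
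2. The learner, without seeing $f_t$, chooses at most $k$ *probes* in $K$, using fresh randomness.
3. An oracle names one probe $w_t$. The learner plays it, pays $f_t(w_t)$, and then sees $f_t$.

The answer is a *lie* if $w_t$ is not a probe of smallest loss. The oracle may decide whether to lie after seeing the probes. The regret is
$$\mathrm{Reg}=\sum_{t\le T} f_t(w_t)-\min_{x\in K}\sum_{t\le T} f_t(x).$$
This is the BestProbe model of [1], except that we allow an adaptive adversary. The linear setting of [1] has actions and loss vectors in $[-1,1]^d$, so $G=R=\sqrt d$.

### Previous results

With two probes, Bhaskara et al. [1] prove regret $O(d^2\ln d)$ for linear losses (their Theorem 1), and $O(d^2\ln d\,\sqrt{B+1})$ with $B$ lies. For convex losses on $K\subseteq[-1,1]^d$ with Hessians bounded by $\gamma$, they prove $O(\gamma d+Gd^{3/2})$. Specialized to linear losses, this last bound is $O(d^2)$.

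Di Gregorio, Gupta, Leonardi and Russo [2] treat all convex losses with values in $[0,1]$. They allow comparisons in only $q$ rounds, each wrong with probability $\delta$, and obtain
$$O\Big(\min\Big\{\sqrt{dT\ln T},\ \frac{dT\ln T}{q|1-2\delta|}\Big\}\Big).$$
With a correct comparison in every round, this is $O(GRd\ln T)$ in our setting.

To our knowledge these are the best previous bounds. The bandit results of [1] have been improved by Guan [3], and we do not consider them here.

### New results

Throughout, $c$ and $C$ denote positive universal constants.

**Theorem 1.** Suppose the oracle lies at most $B$ times. There are learners, knowing neither $T$ nor $B$, with the following guarantees.

**(a)** For convex losses and two probes,
$$\mathbb E\,\mathrm{Reg}\le C\,GR\sqrt{d+B}.$$

**(b)** For linear losses and $k\ge2$ probes,
$$\mathbb E\,\mathrm{Reg}\le C\,GR\sqrt{\lceil d/\ln k\rceil+B}.$$
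If the oracle never lies, (b) holds for every compact action set, convex or not.

**Theorem 2.** Let $2\le k\le e^{d/16}$, and let $K$ be a cube of circumradius $R$. For every learner, there are a fixed sequence of $G$-Lipschitz linear losses and an oracle with at most $B$ lies such that
$$\mathbb E\,\mathrm{Reg}\ge c\,GR\sqrt{\min\{T,\ d/\ln k+B\}}.$$

Online gradient descent has regret $O(GR\sqrt T)$ without hints [4]. Together with Theorem 1(b), this shows that Theorem 2 is tight in all parameters. For $K\subseteq[-1,1]^d$ and large $T$, the comparison is as follows.

| Setting | Previous upper bound | Minimax regret (this paper) |
|---|---|---|
| Linear, two probes | $O(d^2)$ [1] | $\Theta(d^{3/2})$ |
| Linear, two probes, $B$ lies | $O(d^2\ln d\sqrt{B+1})$ [1] | $\Theta(d^{3/2}+d\sqrt B)$ |
| Linear, $k\le e^{d/16}$ probes | $O(d^2)$ [1] | $\Theta(d^{3/2}/\sqrt{\ln k})$ |
| Convex, two probes | $O(\gamma d+Gd^{3/2})$ [1]; $O(Gd^{3/2}\ln T)$ [2] | $\Theta(Gd)$ |

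The method also applies in the model of [2].

**Theorem 3.** Suppose the convex losses are fixed in advance. The learner may compare two points in $q\ge 1$ of the $T$ rounds, and may play any point. Each comparison independently returns the worse point with known probability $\delta\ne\frac12$. Then some learner has
$$\mathbb E\,\mathrm{Reg}\le 1008\,GR\sqrt d\cdot\frac{T}{q|1-2\delta|}.$$

For Lipschitz losses of range $\Theta(GR)$, this saves a factor $\sqrt d\ln T$ over the second bound of [2]. That paper, however, needs neither Lipschitz losses nor knowledge of $\delta$.

Our results concern regret only. We do not claim that the learners run in polynomial time.

### Method

As in [1, 2], the gain from playing the better probe pays for the instability of the learner's distribution. A natural starting point is exponential weights with a Gaussian prior, whose concentration is used in private optimization [5]. Its usual regret analysis loses $d\ln T$ as the distribution collapses.

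We avoid this loss by replacing the cumulative loss with its Moreau envelope, taken with respect to a matrix $N$. The resulting partition function is a functional form of the Wills functional; see [6] for its role in sequential prediction. We choose $N$ by minimizing the log-partition function plus $2\operatorname{tr}N^{1/4}$.

The optimality condition for $N$ shows that, in every direction, the cost of smoothing is at most a constant times the mean absolute deviation of the sample. That deviation is what a comparison earns. Trace powers have also been used to remove $\ln T$ in a different problem, online inverse optimization [7, 8].

### Conventions

Passing to the affine hull, we assume $K$ has nonempty interior; a single point is trivial. After translating and rescaling,
$$G=1,\qquad R=\sqrt d,\qquad |x|^2\le d\ \text{ on }K.$$
We extend each nonlinear loss to a convex $1$-Lipschitz function on $\mathbb R^d$ by $z\mapsto\min_{x\in K}\{f_t(x)+|z-x|\}$. Additive constants in the losses play no role. We write $a_+=\max(a,0)$ and $a_-=\max(-a,0)$.

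## 2. The potential

Let $F:K\to\mathbb R$ be continuous, with $F-\frac12|\cdot|^2$ convex. For a positive definite matrix $N$, write $\|v\|^2=v^\top N^{-1}v$ and define
$$F_N(y)=\min_{x\in K}\Big\{F(x)+\tfrac12\|y-x\|^2\Big\},\qquad y\in\mathbb R^d.$$
We use the standard facts that the minimizer $\pi(y)$ is unique and continuous, that $F_N$ is convex, and that $\nabla F_N(y)=N^{-1}(y-\pi(y))$. Put
$$A(F,N)=\ln\int_{\mathbb R^d}e^{-F_N(y)}\,dy-\tfrac12\ln\det(2\pi N),$$
$$\Phi(F)=\inf_{N\succ0}\big\{A(F,N)+2\operatorname{tr}N^{1/4}\big\}.$$

Locally uniformly in $N$, the function $F_N$ grows quadratically and its gradient grows at most linearly. So $A$ is continuous in $N$, and the differentiation under the integral and integration by parts below are justified.

**Lemma 4.** The infimum defining $\Phi(F)$ is attained. Moreover,
$$\Phi(F)\ge-\min_KF,\qquad \Phi(\tfrac12|\cdot|^2)\le\tfrac52d.$$

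*Proof.* We have $F_N\le F$ on $K$. If $\nu_1,\dots,\nu_d$ are the eigenvalues of $N$, the objective is therefore at least
$$\ln\int_Ke^{-F}+\sum_i\Big(2\nu_i^{1/4}-\tfrac12\ln(2\pi\nu_i)\Big).$$
Each summand is bounded below and tends to infinity as $\nu_i\to0$ or $\nu_i\to\infty$. Hence the infimum is attained.

If $x^*$ minimizes $F$, then $F_N(y)\le F(x^*)+\frac12\|y-x^*\|^2$. Integrating gives $A(F,N)\ge-F(x^*)$.

For $F=\frac12|\cdot|^2$, take $N=I$. Then $F_I(y)\ge|y|^2/4$, so $\Phi(F)\le\frac d2\ln2+2d\le\frac52d$. ∎

Until the end of Section 5, fix $F$ and a minimizer $N$, say the lexicographically first. Let $Y$ have density proportional to $e^{-F_N}$, and define
$$X=\pi(Y)\in K,\qquad \xi=\nabla F_N(Y),\qquad \bar x=\mathbb EX,\qquad m(v)=\mathbb E|\langle v,X-\bar x\rangle|.$$
Note that $Y=X+N\xi$. For a convex Lipschitz function $h$, put
$$\Delta(h)=A(F+h,N)-A(F,N).$$
Since $N$ is optimal for $F$ and feasible for $F+h$,
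$$\Phi(F+h)-\Phi(F)\le\Delta(h).\tag{1}$$

**Lemma 5.** We have $\mathbb E\xi=0$, $N\preceq I$, and
$$\mathbb E\,\xi\xi^\top=N^{-1}-N^{-3/4},\qquad \mathbb E\,(X-\bar x)\xi^\top=N^{1/4}.\tag{2}$$
Also, for every $v\in\mathbb R^d$,
$$\mathbb Ee^{\langle v,\xi\rangle}\le e^{v^\top N^{-1}v/2}.\tag{3}$$

*Proof.* The minimizer $\pi(y)$ is unique, so the envelope theorem applies. The derivative of $F_N(y)$ with respect to $N$, in a symmetric direction $H$, is $-\frac12\nabla F_N(y)^\top H\nabla F_N(y)$. Optimality of $N$ therefore gives
$$\tfrac12\mathbb E\,\xi\xi^\top-\tfrac12N^{-1}+\tfrac12N^{-3/4}=0.$$
This is the first identity in (2). Since $\mathbb E\,\xi\xi^\top\succeq0$, it implies $N\preceq I$.

Integration by parts gives $\mathbb E\xi=0$ and $\mathbb E\,Y\xi^\top=I$. Hence $\mathbb E\,X\xi^\top=I-N\,\mathbb E\,\xi\xi^\top=N^{1/4}$.

Finally, using $\pi(y)$ as a candidate in the definition of $F_N(y-v)$ gives
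$$F_N(y-v)\le F_N(y)-\langle v,\nabla F_N(y)\rangle+\tfrac12\|v\|^2.$$
Negating, exponentiating and integrating over $y$ proves (3). ∎

## 3. Estimates relative to the mean absolute deviation

The law of $X$ need not be log-concave, and it may have atoms. Nevertheless, Maurey's argument for his property $(\tau)$ [9] applies to it.

**Lemma 6.** If $u:K\to\mathbb R$ is $L$-Lipschitz, then
$$\mathbb Ee^{u(X)-L^2}\cdot\mathbb Ee^{-u(X)}\le1.\tag{4}$$
If also $u\ge0$, then
$$\mathbb Ee^{(u(X)-L^2)_+}\cdot\mathbb Ee^{-u(X)}\le1.\tag{5}$$
If $u\ge0$ is $1$-Lipschitz, then
$$\ln\mathbb Ee^{-u(X)}\le-\tfrac13\mathbb Eu(X).\tag{6}$$

*Proof.* Let $\tilde u=u-L^2$ for (4), and $\tilde u=(u-L^2)_+$ for (5). Since $Lr\le L^2+r^2/4$, in both cases
$$\tilde u(x')\le u(x)+\tfrac14|x-x'|^2\qquad(x,x'\in K).$$
Take $x=\pi(y)$ and $x'=\pi(y')$. Using the candidate $(x+x')/2$ and the strong convexity of $F$,
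$$F_N\Big(\frac{y+y'}2\Big)\le\frac{F_N(y)+F_N(y')}2-\frac{|x-x'|^2}8.$$
Consequently,
$$e^{-F_N((y+y')/2)}\ge\Big(e^{-u(\pi(y))-F_N(y)}\cdot e^{\tilde u(\pi(y'))-F_N(y')}\Big)^{1/2}.$$
The Prékopa–Leindler inequality states that nonnegative functions with $p_0(\frac{y+y'}2)\ge\sqrt{p_1(y)p_2(y')}$ for all $y,y'$ satisfy $(\int p_0)^2\ge\int p_1\int p_2$. This gives (4) and (5).

For (6), let $a=-\ln\mathbb Ee^{-u(X)}$. By (5) and Jensen's inequality, $a\ge\mathbb E(u(X)-1)_+$. Also,
$$a\ge\mathbb E(1-e^{-u(X)})\ge\tfrac12\mathbb E\min(u(X),1).$$
Thus $\mathbb Eu(X)\le3a$. ∎

The bounds in the next lemma scale with $m(\theta)$, however small it is. This is what makes the regret independent of $T$.

**Lemma 7.** Let $|\theta|=1$, $U=\langle\theta,X-\bar x\rangle$ and $m=m(\theta)$. Then $\mathbb Ee^{aU}\le e^{a^2}$ for all real $a$, and:

**(i)** $\mathbb E[e^{|U|}-1-|U|]\le7m$. In particular, $\mathbb EU^2\le14m$.

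**(ii)** $\mathbb E(|U|-\tau)_+\le m\,e^{-\tau^2/10}$ for all $\tau\ge4$.

**(iii)** $\theta^\top N\theta\le14m$. By homogeneity, $v^\top Nv\le14|v|\,m(v)$ for all $v$.

*Proof.* Apply (4) to $aU$ and use $\mathbb Ee^{-aU}\ge1$. This gives $\mathbb Ee^{aU}\le e^{a^2}$. Letting $a\to0$ gives $\mathbb EU^2\le2$, so $m\le\sqrt2$. Applying (5) to $L|U|$ and using Jensen's inequality gives
$$\mathbb E\big[e^{L(|U|-L)_+}-1\big]\le e^{Lm}-1\qquad(L>0).\tag{7}$$

(i) For $z\ge0$ we have $e^z-1\le e\,(e^{(z-1)_+}-1)+(e-1)z$. Also, $e^m-1\le2.21m$ because $m\le\sqrt2$. So (7) with $L=1$ gives
$$\mathbb E[e^{|U|}-1]\le(2.21e+e-1)m\le8m.$$
Subtract $\mathbb E|U|=m$.

(ii) For $\tau\ge L$ and $z\ge0$,
$$e^{L(z-L)_+}-1\ge Le^{L(\tau-L)}(z-\tau)_+.$$
Combining this with (7) and $e^{Lm}-1\le Lm\,e^{\sqrt2L}$ gives
$$\mathbb E(|U|-\tau)_+\le m\,e^{-L(\tau-L-\sqrt2)}.$$
Take $L=\tau/3$. For $\tau\ge4$ we then have $L(\tau-L-\sqrt2)\ge\tau^2/10$.

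(iii) By (2), $\mathbb E[U\,N^{1/2}\xi]=N^{3/4}\theta$. Let $e_0$ be the unit vector in this direction, and let $\zeta=\langle e_0,N^{1/2}\xi\rangle$. By (3), $\Pr(|\zeta|>z)\le2e^{-z^2/2}$, so $\mathbb E\zeta^4\le16$. Hölder's inequality gives
$$|N^{3/4}\theta|=\mathbb E[U\zeta]\le2\big(\mathbb E|U|^{4/3}\big)^{3/4}.$$
Since $|U|^{4/3}\le\frac23|U|+\frac13U^2$, part (i) gives $\mathbb E|U|^{4/3}\le\frac{16}3m$. By Jensen's inequality in an eigenbasis of $N$,
$$\theta^\top N\theta\le(\theta^\top N^{3/2}\theta)^{2/3}=|N^{3/4}\theta|^{4/3}\le2^{4/3}\cdot\tfrac{16}3m\le14m.\qquad∎$$

## 4. Two probes and convex losses

Write $X_s=\bar x+s(X-\bar x)$, which lies in $K$ for $s\in[0,1]$. Let $h:\mathbb R^d\to\mathbb R$ be convex and $\eta$-Lipschitz. Choose $g\in\partial h(\bar x)$ and decompose
$$h=h(\bar x)+\ell+\phi,\qquad \ell(x)=\langle g,x-\bar x\rangle.$$
Then $|g|\le\eta$, and $\phi$ is convex, nonnegative and $2\eta$-Lipschitz, with $\phi(\bar x)=0$.

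**Lemma 8.** If $\eta\le1/112$, then
$$\Delta(h)\le-h(\bar x)+28\eta\,m(g)-\tfrac13\mathbb E\phi(X_{1/2}).$$

*Proof.* For a Lipschitz function $u$ on $\mathbb R^d$, define
$$\widehat u(x)=\inf_{z\in\mathbb R^d}\big\{u(x+z)+\tfrac12\|z\|^2\big\}.$$
This operation is monotone, preserves nonnegativity, and does not increase the Lipschitz constant. If $u$ is affine with gradient $v$, then $\widehat u=u-\frac12v^\top Nv$.

By strong convexity, for all $x\in K$,
$$F(x)+\tfrac12\|y-x\|^2\ge F_N(y)+\tfrac12\|x-\pi(y)\|^2.$$
Hence $(F+h)_N\ge F_N+\widehat h\circ\pi$, and so $\Delta(h)\le\ln\mathbb Ee^{-\widehat h(X)}$.

Put $\psi=2\phi$. Then $\widehat h\ge h(\bar x)+\frac12\widehat{2\ell}+\frac12\widehat\psi$. By Cauchy–Schwarz,
$$\Delta(h)\le-h(\bar x)+\tfrac12\ln\mathbb Ee^{-\widehat{2\ell}(X)}+\tfrac12\ln\mathbb Ee^{-\widehat\psi(X)}.\tag{8}$$

*The linear part.* For $0\le a\le1$, the power series gives $e^{-az}-1+az\le a^2(e^{|z|}-1-|z|)$. Take $a=2|g|$. Since $\mathbb E\ell(X)=0$, Lemma 7(i) yields $\ln\mathbb Ee^{-2\ell(X)}\le28|g|\,m(g)$. Lemma 7(iii) gives $2g^\top Ng\le28|g|\,m(g)$. As $\widehat{2\ell}=2\ell-2g^\top Ng$,
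$$\tfrac12\ln\mathbb Ee^{-\widehat{2\ell}(X)}\le28\eta\,m(g).\tag{9}$$

*The nonlinear part.* Let $\bar\psi=\mathbb E\psi(X_{1/2})$. We claim that $\mathbb E\widehat\psi(X)\ge\bar\psi$.

Fix $x\in K$, put $z=(x+\bar x)/2$, and choose $v\in\partial\psi(z)$, so that $|v|\le4\eta$. The supporting hyperplane at $z$ gives
$$\psi(\cdot)\ge\langle v,\cdot-\bar x\rangle-\alpha,\qquad \alpha=\langle v,z-\bar x\rangle-\psi(z).\tag{10}$$
Evaluating at $\bar x$ shows that $\alpha\ge0$. Since $\psi\ge0$ too, (10) implies
$$\langle v,X_{1/2}-\bar x\rangle_+\le\psi(X_{1/2})+\alpha.$$
Taking expectations, with $x$ and $v$ held fixed, gives $m(v)/4\le\bar\psi+\alpha$. By Lemma 7(iii),
$$\tfrac12v^\top Nv\le7|v|\,m(v)\le112\eta(\bar\psi+\alpha)\le\bar\psi+\alpha.$$
Now apply the hat operation to (10). Since $\langle v,x-\bar x\rangle=2\psi(z)+2\alpha$,
$$\widehat\psi(x)\ge\langle v,x-\bar x\rangle-\alpha-\tfrac12v^\top Nv\ge2\psi\Big(\frac{x+\bar x}2\Big)-\bar\psi.$$
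Averaging over $x$ with the law of $X$ proves the claim.

The function $\widehat\psi$ is nonnegative and $1$-Lipschitz. So (6) gives
$$\tfrac12\ln\mathbb Ee^{-\widehat\psi(X)}\le-\tfrac16\bar\psi=-\tfrac13\mathbb E\phi(X_{1/2}).$$
Substituting this and (9) into (8) completes the proof. ∎

**Proposition 9.** Let $0<\eta\le1/672$ and $s=112\eta$. Probe the two points $\bar x$ and $X_s$. For every convex $\eta$-Lipschitz $h$ and every oracle, the named point $w$ satisfies
$$\mathbb Eh(w)+\Delta(h)\le448\,\eta^2\Pr(\text{lie}).$$

*Proof.* We have $h(X_s)-h(\bar x)=s\ell(X)+\phi(X_s)$ and $\phi\ge0$. Considering truthful and false answers separately gives
$$h(w)\le h(\bar x)+\phi(X_s)-s\,\ell(X)_-+s|\ell(X)|\mathbf 1_{\text{lie}}.$$
Since $s\le1/6$ and $\phi(\bar x)=0$, convexity gives $\phi(X_s)\le2s\,\phi(X_{1/2})\le\frac13\phi(X_{1/2})$. Also, $\mathbb E\ell(X)_-=m(g)/2$. Lemma 7(ii) with $\tau=4$ gives
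$$\mathbb E\big[|\ell(X)|\mathbf 1_{\text{lie}}\big]\le4\eta\Pr(\text{lie})+m(g)/4.$$
Therefore
$$\mathbb Eh(w)\le h(\bar x)+\tfrac13\mathbb E\phi(X_{1/2})-\tfrac s4m(g)+4s\eta\Pr(\text{lie}).$$
Add Lemma 8 and use $s/4=28\eta$. ∎

## 5. Many probes and linear losses

With more probes, the same one-step inequality holds for large $\eta$.

**Proposition 10.** There is a universal constant $C_0\ge1$ with the following property. For every $\eta\ge1$ there is an integer $n=n(\eta)\le e^{C_0\eta^2}$ such that, if we probe $n$ independent copies of $X$, then for every linear $\eta$-Lipschitz $h$ and every oracle,
$$\mathbb Eh(w)+\Delta(h)\le C_0\eta^2\Pr(\text{lie}).$$

*Proof.* Write $h(x)=\langle g,x\rangle$ with $g=-\lambda\theta$, $|\theta|=1$ and $0\le\lambda\le\eta$. Define
$$U=\langle\theta,X-\bar x\rangle,\qquad V=\langle\theta,Y-\bar x\rangle,\qquad m=m(\theta),\qquad \omega=\frac{e^{\lambda V}}{\mathbb Ee^{\lambda V}}.$$

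**Step 1: the potential is controlled by a tilted mean.** Let $\pi'$ be the minimizer map for $F+h$, with the same $N$. Let $Y'$ have density proportional to $e^{-(F+h)_N}$. Expanding the square gives
$$h(x)+\tfrac12\|y+Ng-x\|^2=\tfrac12\|y-x\|^2+\langle g,y\rangle+\tfrac12g^\top Ng.$$
Hence $\pi'(y+Ng)=\pi(y)$, and $Y'-Ng$ has the law of $Y$ reweighted by $\omega$. So $\pi'(Y')$ has the law of $X$ under this reweighting.

Also, $F_N\le(F+h)_N-h\circ\pi'$. Therefore
$$e^{-\Delta(h)}\ge\mathbb Ee^{h(\pi'(Y'))}\ge e^{\mathbb E[\omega h(X)]},$$
which gives
$$\Delta(h)\le-h(\bar x)+\lambda\,\mathbb E[\omega U].\tag{11}$$

**Step 2: a weighted moment bound.** We show that there is a universal $C_1\ge1$ such that $\Gamma=e^{C_1\eta^2}$ satisfies
$$\mathbb E\big[\max(\omega^2,\omega^{-1})\,|U-r|\big]\le\Gamma\,\mathbb E|U-r|\qquad\text{for all }r\in\mathbb R.\tag{12}$$

We have $V=U+\langle N\theta,\xi\rangle$, so $\mathbb EV=0$. By Lemma 7, (3), $N\preceq I$ and Cauchy–Schwarz, $\mathbb Ee^{aV}\le e^{3a^2}$ for all $a$. Thus
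$$\mathbb Ee^{a|V|}\le2e^{3a^2},\qquad \max(\omega^2,\omega^{-1})\le e^{3\eta^2}e^{2\eta|V|}.$$
By (2) and Lemma 7, $\mathbb EV^2\le2\mathbb EU^2+2\theta^\top N\theta\le56m$.

Borell's lemma [10] implies that every linear functional of a log-concave random vector has $L^4$ norm at most a universal constant times its $L^2$ norm. Since $Y-\bar x$ is log-concave, $(\mathbb EV^4)^{1/4}\le C\sqrt m$. Using $e^z\le1+ze^z$ and Hölder's inequality,
$$\mathbb E\big[e^{2\eta|V|}|U|\big]\le m+2\eta\,(\mathbb EU^2)^{1/2}(\mathbb EV^4)^{1/4}(\mathbb Ee^{8\eta|V|})^{1/4}\le C\eta e^{48\eta^2}m.$$
Also, $\mathbb E[e^{2\eta|V|}|r|]\le2e^{12\eta^2}|r|$. Finally, $\mathbb EU=0$ implies $|r|\le\mathbb E|U-r|$, and hence $m\le2\mathbb E|U-r|$. Since $\eta\ge1$, these estimates prove (12).

**Step 3: the best sample beats the tilted mean.** Put $b=2\Gamma^2$, $n=\lceil2b^2\rceil$ and $p_0=1/(2b)$. Then
$$(1-p_0)^{n-1}\le e^{-(b-1)}\le1/b\le1/2.$$
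It follows that
$$1-(1-p)^n\ge bp\quad(0\le p\le p_0),\qquad (1-p)^n\le\frac{1-p}b\quad(p_0\le p\le1),$$
where the first inequality uses concavity in $p$.

Let $M=\max_{i\le n}U_i$, where $U_i$ is the value of $U$ at the $i$th probe. Set
$$r=\inf\{z:\Pr(U>z)\le p_0\},\qquad a_1=\mathbb E(U-r)_+,\qquad a_2=\mathbb E(U-r)_-.$$
Applying the two inequalities with $p=\Pr(U>z)$,
$$\mathbb EM-r=\int_r^\infty\Pr(M>z)\,dz-\int_{-\infty}^r\Pr(M\le z)\,dz\ge ba_1-a_2/b.$$

By AM–GM, $\omega\le\Gamma^2+\omega^2/\Gamma^2$ and $\omega\ge2/\Gamma-\omega^{-1}/\Gamma^2$. Use the first bound on $\{U>r\}$ and the second on $\{U<r\}$. Together with (12), they give
$$\mathbb E[\omega U]-r\le\Gamma^2a_1-\frac{2a_2}\Gamma+\frac{a_1+a_2}\Gamma.$$
Subtracting, and using $\Gamma\ge2$,
$$\mathbb EM-\mathbb E[\omega U]\ge\Big(\Gamma^2-\frac1\Gamma\Big)a_1+\Big(\frac1\Gamma-\frac1{2\Gamma^2}\Big)a_2\ge\frac{a_1+a_2}{2\Gamma}\ge\frac m{4\Gamma}.\tag{13}$$

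**Step 4: lies.** For any answer,
$$h(w)\le h(\bar x)-\lambda M+2\lambda\max_i|U_i|\,\mathbf 1_{\text{lie}}.$$
For $\tau\ge4$, Lemma 7(ii) gives
$$\mathbb E\big[\max_i|U_i|\,\mathbf 1_{\text{lie}}\big]\le\tau\Pr(\text{lie})+nm\,e^{-\tau^2/10}.$$
Since $n\le9\Gamma^4$, we can take $\tau=C_2\eta$, with a universal $C_2\ge4$, so that $2ne^{-\tau^2/10}\le1/(4\Gamma)$. Then (11) and (13) give
$$\mathbb Eh(w)+\Delta(h)\le2C_2\eta^2\Pr(\text{lie}).$$
Take $C_0=\max(2C_2,\,4C_1+3)$. ∎

## 6. The learners

### Proof of Theorem 1

Let $\kappa=1$ in part (a), and $\kappa=\max(1,\ln k)$ in part (b). For $j\ge0$, set
$$B_j=2^j\lceil d/\kappa\rceil,\qquad z_j=\sqrt{d/B_j}\le\sqrt\kappa.$$

The learner works in phases $j=0,1,\dots$. Phase $j$ ends just after its $B_j$th lie. The learner can count lies because it sees $f_t$ after each round. The rate and probing rule of phase $j$ are as follows.

- If $z_j\le\sqrt{C_0}$, use Proposition 9 with $\eta_j=z_j/(672\sqrt{C_0})$.
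- Otherwise, use Proposition 10 with $\eta_j=z_j/\sqrt{C_0}$. In this case $\kappa>1$, so the losses are linear and the number of probes is at most $e^{z_j^2}\le k$.

At the start of a phase, set $F=\frac12|\cdot|^2$. In each round, construct $N$ and $X$ from the current $F$, apply the probing rule, and play the named point. Then replace $F$ by $F+\eta_jf_t$.

Let $I_j$ be the set of rounds in phase $j$, and let $S_j$ be the event $I_j\ne\emptyset$. Whether $t\in I_j$ is determined before round $t$. Conditionally on the past and on $f_t$, (1) and the relevant proposition give, for $t\in I_j$,
$$\eta_j\,\mathbb Ef_t(w_t)+\Phi(F+\eta_jf_t)-\Phi(F)\le C\eta_j^2\Pr(\text{lie in round }t).\tag{14}$$
By Lemma 4 and $|x|^2\le d$, the total decrease of $\Phi$ during the phase is at most
$$3d+\eta_j\min_{x\in K}\sum_{t\in I_j}f_t(x).\tag{15}$$

Let $\mathrm{Reg}_j$ be the regret over $I_j$ against the best point for those rounds. Multiply (14) by $\mathbf 1\{t\in I_j\}$, take expectations and sum over $t$. The phase contains at most $B_j$ lies, so
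$$\mathbb E\,\mathrm{Reg}_j\le\Big(\frac{3d}{\eta_j}+C\eta_jB_j\Big)\Pr(S_j)\le C'\sqrt{dB_j}\,\Pr(S_j).$$

A phase $j\ge1$ can start only if $B_j\le2B$. Since $\mathrm{Reg}\le\sum_j\mathrm{Reg}_j$, summing a geometric series gives
$$\mathbb E\,\mathrm{Reg}\le C''\sqrt d\,\sqrt{\lceil d/\kappa\rceil+B}.$$
In our normalization $GR=\sqrt d$, so this proves (a) and (b).

For a compact nonconvex action set $W$, linear losses and a truthful oracle, run phase $0$ on $K=\operatorname{conv}W$. Replace each probe by a random point of $W$ with that probe as its mean. The expected minimum of the new losses is at most the minimum of their expectations. Hence (14) still holds with right side zero, and the same bound follows. ∎

### Proof of Theorem 3

Assume $\delta<1/2$; otherwise invert every answer. Put $\rho=q(1-2\delta)/T$ and $\eta=\rho/336$. Use a single phase with rate $\eta$, and choose a uniformly random set of $q$ rounds. In those rounds, compare $\bar x$ with $X_{1/6}$ and follow the answer. In the other rounds, play $\bar x$. Since the losses are fixed in advance, the successive functions $F$ are deterministic.

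Use the notation of Section 4 with $h=\eta f_t$. Given $X$, the expected loss in a comparison round is
$$h(\bar x)+\chi\big(\tfrac16\ell(X)+\phi(X_{1/6})\big),\qquad\text{where }\chi(z)=\delta z_+-(1-\delta)z_-.$$
The function $\chi$ is $1$-Lipschitz, and $\mathbb E\chi(\ell(X)/6)=-(1-2\delta)m(g)/12$. Each round is a comparison round with probability $q/T$. Since $0\le\phi(X_{1/6})\le\frac13\phi(X_{1/2})$,
$$\mathbb Eh(w_t)\le h(\bar x)+\tfrac13\mathbb E\phi(X_{1/2})-\tfrac\rho{12}m(g).$$
As $\rho/12=28\eta$, Lemma 8 gives $\mathbb Eh(w_t)+\Delta(h)\le0$. By (1) and (15), the expected regret is at most $3d/\eta=1008\,d/\rho$. ∎

## 7. The lower bound

*Proof of Theorem 2.* By scaling, take $K=[-1,1]^d$ and $G=R=\sqrt d$. For $t\le n$, let $f_t(x)=\langle\sigma_t,x\rangle$, with $\sigma_t$ independent and uniform on $\{\pm1\}^d$. Let all later losses be zero.

If $S$ is a sum of $n\ge1$ independent signs, Hölder's inequality gives
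$$\mathbb E|S|\ge(\mathbb ES^2)^{3/2}/(\mathbb ES^4)^{1/2}\ge\sqrt{n/3}.$$
So the best fixed point has expected loss at most $-d\sqrt{n/3}$.

*A truthful oracle.* The probes in round $t$ are independent of $\sigma_t$. For each $x\in K$, we have $\mathbb Ee^{a\langle\sigma_t,x\rangle}\le e^{a^2d/2}$. The standard bound on the maximum of $k$ subgaussian variables therefore gives
$$\mathbb Ef_t(w_t)\ge-\sqrt{2d\ln k}.$$
Take $n=\min\{T,\lfloor d/(16\ln k)\rfloor\}$. Since $d\ge16\ln k$, we have $n\ge\min\{T,d/(32\ln k)\}$. Moreover,
$$\mathbb E\,\mathrm{Reg}\ge d\sqrt{n/3}-n\sqrt{2d\ln k}\ge d\sqrt n\Big(\frac1{\sqrt3}-\frac1{\sqrt8}\Big)\ge\frac{d\sqrt n}5.$$

*A lying oracle.* Take $n=\min\{T,B\}$, and let the oracle always name the first probe. It can lie only in the first $n$ rounds. The played point is independent of $\sigma_t$, so the learner's expected loss is zero. Hence $\mathbb E\,\mathrm{Reg}\ge d\sqrt{n/3}$.

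The larger of the two bounds is at least $c\,d\sqrt{\min\{T,d/\ln k+B\}}$. By averaging, some fixed loss sequence attains it. ∎

The same proof applies if the learner may play any point after hearing the answer. Given its randomness, that point is still one of $k$ points chosen independently of $\sigma_t$. Thus, up to constants, no hint with $k$ possible values gives better worst-case regret than naming the best of $k$ probes.
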